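\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\cost}{cost}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\Wone}{\textsf{W}[1]}
\newcommand{\probEdit}{\textsc{Edit $k$-Median}}
\newcommand{\probSel}{\textsc{Cluster Selection}}
\newcommand{\defproblem}[3]{\begin{center}\fbox{\begin{minipage}{.92\textwidth}
#1\\[2pt]\emph{Input:} #2\\[2pt]\emph{Task:} #3\end{minipage}}\end{center}}

\title{Median clustering under the edit distance:\\ A fourth root in the exponent}
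\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \probEdit{} problem. Given a multiset $X$ of strings of total size $N$ and integers $k$ and $D$, it asks for strings $c_1,\dots,c_k$ with
\[
\sum_{x\in X}\min_{1\le i\le k}\ed(x,c_i)\le D,
\]
where $\ed$ is the edit distance. With the Hamming distance in place of $\ed$, the problem is fixed-parameter tractable in $D$ over every fixed alphabet. We determine what happens when insertions and deletions are allowed. The problem becomes \Wone-hard already for binary strings, but over every fixed alphabet it is solvable in time $f(D)\cdot N^{\Oh(D^{1/4}\sqrt{\log D})}$. The fourth root is optimal: the Exponential Time Hypothesis excludes time $f(D)\cdot N^{o(D^{1/4}/\log D)}$. We also show that the problem is fixed-parameter tractable on strings without long tandem repeats.
\end{abstract}

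\section{Introduction}

The \emph{edit} (or \emph{Levenshtein}) \emph{distance} $\ed(x,y)$ is the least number of insertions, deletions and substitutions of single symbols that turn a string $x$ into a string $y$. In $k$-median clustering under this distance we are given a multiset $X$ of strings, and we look for $k$ \emph{centers} $c_1,\dots,c_k$ minimizing the cost
\[
\sum_{x\in X}\min_{1\le i\le k}\ed(x,c_i).
\]
The centers are arbitrary strings and need not belong to $X$. The case $k=1$ is the classical \textsc{Median String} problem. Large values of $k$ arise when many sequences have to be recovered from a pool of noisy copies, as in DNA storage~\cite{Rashtchian17}.

\textsc{Median String} is \textsf{NP}-hard~\cite{HigueraC00}. Even for binary strings it is \Wone-hard when parameterized by the number of strings~\cite{NicolasR05}. The related problem of finding a single center that minimizes the maximum edit distance is fixed-parameter tractable (\FPT) in the radius over a fixed alphabet~\cite{MajiI15}. See~\cite{BulteauHKN14} for a survey of parameterized string problems, and~\cite{ElGhaziEHS26} for recent work on approximate clustering of strings.

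When $k$ is part of the input, a natural parameter is the cost $D$. It has been studied for two relatives of the edit distance. For the Hamming distance, Fomin, Golovach and Panolan~\cite{FominGP20} gave an \FPT{} algorithm for binary strings, and Fomin, Golovach and Purohit~\cite{FominGP23} covered every fixed alphabet. Fomin, Golovach and Simonov~\cite{FominGS19} proved tractability for integer vectors with the $L_1$ distance, and \Wone-hardness for the Hamming distance over unbounded alphabets. For the Ulam distance on permutations, Bai, Fomin, Golovach, More and Wietheger~\cite{BaiFGMW26} recently proved \Wone-hardness and gave an $N^{\Oh(D)}$-time algorithm. Both hardness proofs use large alphabets. For the edit distance over a fixed alphabet, to our knowledge, neither hardness nor any improvement on the $N^{\Oh(D)}$ exhaustive search was known.

\medskip\noindent\textbf{Our results and approaches.}
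We settle the parameterized complexity of the following problem and, assuming the Exponential Time Hypothesis (ETH), determine the best exponent of $N$ up to a polylogarithmic factor.

\defproblem{\probEdit}{A multiset $X$ of strings over an alphabet $\Sigma$, of total size $N$, and integers $k\ge1$ and $D\ge 2$.}{Decide whether there are $c_1,\dots,c_k\in\Sigma^*$ with $\sum_{x\in X}\min_i\ed(x,c_i)\le D$.}

(Smaller values of $D$ are handled by exhaustive search.) Our main result is the following algorithm.

\begin{restatable}{theorem}{mainalg}\label{thm:alg}
\probEdit{} is solvable in time $(|\Sigma|D)^{\Oh(D^2)}\cdot N^{\Oh(D^{1/4}\sqrt{\log D})}$.
\end{restatable}

The fourth root cannot be improved.

\begin{restatable}{theorem}{mainhard}\label{thm:hard}
\probEdit{} with $\Sigma=\{0,1\}$ is \Wone-hard when parameterized by $D$. Unless ETH fails, it cannot be solved in time $f(D)\cdot N^{o(D^{1/4}/\log D)}$ for any computable function $f$.
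\end{restatable}

The algorithms of~\cite{FominGS19,FominGP23} rest on a majority principle. Wherever a median differs from a member $r$ of its cluster, at least half of the cluster differs from $r$ too. A theorem of Marx~\cite{Marx08} on fractional edge covers then lists all possible sets of such coordinates. For the edit distance this principle fails. The strings $(01)^L$ and $(01)^{L+1}$ are at distance two, and inserting a $0$ at any even position of the former gives a string at distance one from both. (Such $K_{2,n}$ configurations were used by Andoni et al.~\cite{AndoniDGIR03} to prove non-embeddability.) If a cluster is evenly split between the two lengths, its median can place the extra symbol anywhere for free, and so it can favor a tiny minority.

We show that the principle survives outside periodic stretches (Lemma~\ref{lem:half}). This already gives the next theorem.

\begin{restatable}{theorem}{aperiodic}\label{thm:aperiodic}
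If no input string has a factor of length more than $\tau$ with a period at most $2D$, then \probEdit{} is solvable in time $2^{\Oh(D^2)}(|\Sigma|\tau)^{\Oh(D)}N^{\Oh(1)}$.
\end{restatable}

Thus, over a fixed alphabet, the problem is \FPT{} even for $\tau=(\log N)^{\Oh(1)}$.

Theorem~\ref{thm:alg} has to deal with edits inside periodic stretches. Here we use the fact that a string which is hard to guess has many equally cheap substitutes in the input. Two exchange arguments turn this into a bound on the number of guesses. One replaces the unknown members of a cluster by substitutes, and the other splits the cluster in two.

This freedom to change the cluster is essential. The algorithm of~\cite{FominGS19} goes through the \probSel{} problem: given disjoint sets $X_1,\dots,X_s$, choose one element from each so that the chosen elements have a center of total distance at most $D$. For the edit distance, that problem is provably harder than clustering.

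\begin{restatable}{theorem}{selhard}\label{thm:sel}
Unless ETH fails, \probSel{} for binary strings with the edit distance cannot be solved in time $f(D)\cdot N^{o(\sqrt D/\log D)}$ for any computable function $f$.
\end{restatable}

Table~\ref{tab:results} compares our results with earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|}
\hline
Distance & $k$-median clustering parameterized by $D$\\
\hline
Hamming, fixed alphabet & \FPT~\cite{FominGP20,FominGP23}\\
Hamming, unbounded alphabet & \Wone-hard~\cite{FominGS19}\\
Ulam & \Wone-hard, $N^{\Oh(D)}$~\cite{BaiFGMW26}\\
\hline
Edit, fixed alphabet & $f(D)N^{\Oh(D^{1/4}\sqrt{\log D})}$ [Thm~\ref{thm:alg}]\\
Edit, binary & \Wone-hard; no $f(D)N^{o(D^{1/4}/\log D)}$ under ETH [Thm~\ref{thm:hard}]\\
Edit, fixed alphabet, short repeats & \FPT{} [Thm~\ref{thm:aperiodic}]\\
\hline
\end{tabular}
\caption{Complexity of clustering strings with a bounded cost.}\label{tab:results}
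\end{table}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:list} reduces clustering to listing candidate centers. Section~\ref{sec:structure} describes the structure of medians and proves Theorem~\ref{thm:aperiodic}. Theorem~\ref{thm:alg} is proved in Section~\ref{sec:alg}, and Theorems~\ref{thm:hard} and~\ref{thm:sel} in Section~\ref{sec:hard}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries and notation}\label{sec:prelim}

\noindent\textbf{Strings.}
The \emph{positions} of a string $x$ are $0,\dots,|x|$, and $x[i,j)$ is the factor between positions $i$ and $j$. An edit \emph{at position $i$} inserts a symbol at $i$, or deletes or substitutes $x[i,i+1)$. An integer $p\ge1$ is a \emph{period} of $x$ if any two symbols of $x$ at distance $p$ are equal. By the theorem of Fine and Wilf~\cite{FineW65}, a string of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. We use the following immediate consequence.

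\begin{observation}\label{obs:fw}
If the smallest period of a string is $p\le\lambda$, then every factor of length at least $2\lambda$ also has smallest period $p$.
\end{observation}

Logarithms are binary. For a list of strings we write $\med(x_1,\dots,x_s)=\min_c\sum_i\ed(x_i,c)$.

\medskip\noindent\textbf{Tables.}
Given a list of strings and a string $c$, we merge optimal alignments of $c$ with the strings of the list into a \emph{table}. It has a row for $c$ and a row for each string $x$ of the list. Each row spells its string with gaps inserted, no column consists of gaps only, and row $x$ differs from row $c$ in exactly $\ed(x,c)$ columns. A column is \emph{clean} if all its entries are equal, and \emph{dirty} otherwise. A boundary between columns has a position in every row, and any two of these positions differ by at most the number of dirty columns. The position of a column is that of its left boundary.

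For an interval $J$ of columns, the \emph{piece} $x_J$ is the string spelled by row $x$ in $J$. Since the alignments are optimal, $\ed(x_J,c_J)$ is the number of columns of $J$ in which rows $x$ and $c$ differ. Hence, if $c'$ arises from $c$ by replacing $c_J$ with $\pi_J$ for some disjoint intervals $J$, then
\begin{equation}\label{eq:replace}
\ed(x,c')\le\ed(x,c)+\sum_J\bigl(\ed(x_J,\pi_J)-\ed(x_J,c_J)\bigr).
\end{equation}

\noindent\textbf{Clusters.}
Equal strings can be assigned to the same center. So we treat $X$ as a set and write $w(x)$ for the multiplicity, or \emph{weight}, of $x$. For $S\subseteq X$ put $w(S)=\sum_{x\in S}w(x)$ and $\cost(S,c)=\sum_{x\in S}w(x)\ed(x,c)$. A \emph{solution} is a partition of $X$ into at most $k$ clusters, each with a center. It is \emph{optimal} if its total cost is minimum. A cluster with one string is \emph{trivial}, and that string is its center. A cluster with $s\ge2$ strings costs at least $s-1$. Therefore, in a solution of cost at most $D$, the nontrivial clusters contain at most $2D$ strings altogether.

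\medskip\noindent\textbf{Complexity.}
For \FPT, \Wone{} and ETH~\cite{ImpagliazzoPZ01} we refer to~\cite{CyganFKLMPPS15}. An instance of \textsc{2-CSP} consists of variables over a finite domain and constraints on pairs of variables, each given by its allowed assignments.

\begin{proposition}[\cite{Marx10,KarthikMPS24}]\label{prop:csp}
\textsc{2-CSP} is \Wone-hard when parameterized by the number $t$ of constraints. Unless ETH fails, instances of size $n$ cannot be solved in time $f(t)\cdot n^{o(t/\log t)}$ for any computable function $f$.
\end{proposition}

\noindent\textbf{Hypergraphs.}
A hypergraph $F$ \emph{appears} in a hypergraph $G$ at $P\subseteq V(G)$ if some bijection $V(F)\to P$ maps every edge of $F$ to a set $e\cap P$ with $e\in E(G)$. The \emph{fractional cover number} $\rho^*(F)$ is the least total of nonnegative edge weights that give each vertex weight at least one.

\begin{proposition}[Marx~\cite{Marx08}]\label{prop:marx}
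Let $F$ have $v$ vertices and $\rho^*(F)=\rho$, and let all edges of $G$ have size at most $s$. All sets at which $F$ appears in $G$ can be listed in time $v^{\Oh(v)}s^{v\rho+1}|E(G)|^{\rho+1}|V(G)|^2$.
\end{proposition}

\section{From clusterings to lists of centers}\label{sec:list}

It suffices to find a short list that contains the centers of some optimal solution. The proof uses color coding~\cite{AlonYZ95} in the manner of~\cite{FominGP20,FominGS19}.

\begin{lemma}\label{lem:color}
Given a list $\cL\supseteq X$ of strings of length at most $N+D$, one can decide in time $2^{\Oh(D)}|\cL|\,N^{\Oh(1)}$ whether some solution of cost at most $D$ has all its centers in $\cL$.
\end{lemma}
\begin{proof}
We look for disjoint clusters $C$ of total cost at most $D$ with $\sum_C(|C|-1)\ge|X|-k$; the remaining strings form trivial clusters. We may assume that these clusters contain at most $2D$ strings. Construct a family of $2^{\Oh(D)}\log N$ colorings of $X$ with $2D$ colors such that every set of at most $2D$ strings gets distinct colors in some coloring~\cite{NaorSS95}. For each coloring and each nonempty set $S$ of colors compute
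\[
\min_{z\in\cL}\ \sum_{i\in S}\ \min_{x\text{ of color }i}w(x)\ed(x,z).
\]
This is the least cost of a cluster with a center in $\cL$ and exactly one string of each color in $S$. Dynamic programming over subsets of colors now finds the cheapest family of disjoint sets $S$ with $\sum_S(|S|-1)\ge|X|-k$.
\end{proof}

\section{The structure of a median}\label{sec:structure}

Throughout this section and the next, we fix an optimal solution of cost at most $D$, one of its clusters $C$ whose center $c$ is not in $X$, and a string $r\in C$. Every member of $C$ is at distance at least one from $c$, so $|C|\le w(C)\le D$. Also, $\ed(r,x)\le D$ for all $x\in C$. We fix a table for $C$ and $c$; it has at most $D$ dirty columns. Unless stated otherwise, positions refer to $r$. Put
\[
\lambda=2D,\qquad \ell=2\lambda+1,\qquad H=(D+2)\ell+3.
\]

The following notions depend only on $X$ and $r$, so an algorithm can compute them. For each $x\in X$ with $\ed(r,x)\le D$, fix an optimal alignment of $r$ with $x$, and let $Q(x)$ be the set of positions of its edits. This alignment need not agree with the table. If $Q(x)\cap[i,j]=\emptyset$, then $r[i,j)$ occurs in $x$ at a position within distance $D$ of $i$. This occurrence is a prefix of $x$ if $i=0$, and a suffix of $x$ if $j=|r|$.

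\begin{definition}[Rigid positions]
A position $i$ is \emph{rigid} if $i=0$, or $i>|r|-\ell$, or $r[i,i+\ell)$ has no period at most $\lambda$.
\end{definition}

Consecutive factors of length $\ell$ overlap in $2\lambda$ symbols, so Observation~\ref{obs:fw} gives the following.

\begin{observation}\label{obs:periodic}
If $[i,j]$ contains no rigid position, then $r[i,j+\ell)$ has a period at most $\lambda$.
\end{observation}

Let $Q^+(x)$ consist of $Q(x)$ and, for each $j\in Q(x)$, the $H$ nearest rigid positions on either side of $j$. For a nonempty set $K$ of positions, let $\cN(r,K)$ be the set of strings obtained from $r$ by at most $D$ edits, all at positions within distance $8D^2$ of $K$. Then
\begin{equation}\label{eq:sizes}
|Q^+(x)|=\Oh(D^3)\qquad\text{and}\qquad|\cN(r,K)|\le(|\Sigma|\,D\,|K|)^{\Oh(D)}.
\end{equation}

\subsection{Edits supported by half of the cluster}

The next lemma is the majority principle for the edit distance, with closeness measured by the number of rigid positions.

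\begin{lemma}\label{lem:half}
Let $i$ be the position of a column in which rows $r$ and $c$ differ. There is an interval $I\ni i$ of positions such that
\begin{itemize}
\item $I$ contains at most $H$ rigid positions, among them one that is at most $i$ and one that is at least $i$, and
\item the strings $x\in C$ with $Q(x)\cap I\ne\emptyset$ have total weight at least $w(C)/2$.
\end{itemize}
\end{lemma}
\begin{proof}
Call a position $j$ a \emph{pin} if the factor $r[j,j+\ell)$ exists, has no period at most $\lambda$, and is spelled by $\ell$ consecutive clean columns. The given column is dirty, so the columns of a pin lie entirely on one side of it. Let $J$ run from the first column of the nearest pin on the left to the last column of the nearest pin on the right. If a side has no pin, extend $J$ to that end of the table. Let $I$ be the interval of positions spanned by $J$.

Pins and both ends of $r$ are rigid, so $I$ has a rigid position on either side of $i$. It contains at most $\ell+2$ pins. A rigid position that is not a pin is $0$, or one of the last $\ell$ positions, or the start of a factor of length $\ell$ whose columns enclose a dirty column. Each dirty column is enclosed by at most $\ell$ such factors. In total $I$ has at most $H$ rigid positions.

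Let $x\in C$ satisfy $Q(x)\cap I=\emptyset$. Then $r_J$ occurs in $x$ with a shift of at most $D$. This gives an occurrence in $x$ of the factor of the left pin, and the table gives another one, also with a shift of at most $D$. Two distinct occurrences at distance at most $\lambda$ would give that factor a period at most $\lambda$. So they coincide. The same holds for the right pin, and at a side without a pin the occurrence of $r_J$ reaches the end of $x$. Hence $x_J=r_J$.

Replace $c_J$ by $r_J$, and let $\delta=\ed(c_J,r_J)\ge1$. By~\eqref{eq:replace}, strings with $x_J=r_J$ get closer to the center by at least $\delta$, and the others get farther by at most $\delta$. As the solution is optimal, the former have weight at most $w(C)/2$.
\end{proof}

\subsection{\FPT{} algorithm for strings without long repeats}

\aperiodic*
\begin{proof}
We may assume that $\tau\ge1$. By Observation~\ref{obs:periodic}, there are at most $\tau$ consecutive non-rigid positions. So the intervals in Lemma~\ref{lem:half} have length at most $B=(H+1)(\tau+1)$. For $r\in X$, let $G_r$ be the hypergraph on the positions of $r$ that has, for each $x\in X$ with $\ed(r,x)\le D$, the edge formed by all positions within distance $B$ of $Q(x)$. Its edges have size $D^{\Oh(1)}\tau$.

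Let $P$ be the set of positions of the columns in which rows $r$ and $c$ differ. Then $|P|\le D$ and $c\in\cN(r,P)$. Restrict the edges of the strings $x\in C$ to $P$ and give them weights $2w(x)/w(C)$. By Lemma~\ref{lem:half}, this is a fractional edge cover of $P$. Thus some hypergraph with at most $D$ vertices, at most $D$ edges and fractional cover number at most $2$ appears in $G_r$ at $P$.

There are $2^{\Oh(D^2)}$ such hypergraphs. We apply Proposition~\ref{prop:marx} to each of them and each $r\in X$, and let $\cL$ consist of $X$ and all resulting sets $\cN(r,P)$. If the answer is yes, then $\cL$ contains all centers of an optimal solution. Lemma~\ref{lem:color} finishes the proof.
\end{proof}

\subsection{Edits inside periodic stretches}

Let $K$ be a set of positions that contains $0$ and $|r|$. We think of $K$ as the positions guessed so far. We call $K$ a \emph{frame} if, for every column in which rows $r$ and $c$ differ, with position $i$, it contains the largest rigid position at most $i$ and the smallest rigid position at least $i$. Supersets of frames are frames.

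\begin{definition}[Sites]
A \emph{site} is a maximal interval of columns each of which is within distance $\lambda$ of a dirty column. Its \emph{span} is the interval of positions that it occupies in $r$. A site is \emph{located} if $K$ has a position within distance $\lambda$ of its span.
\end{definition}

There are at most $D$ sites, each with at most $D\ell\le5D^2$ columns, and all rows agree outside the sites. An unlocated site does not reach an end of the table. Hence it starts with $\lambda$ clean columns and ends with another $\lambda$ clean columns.

\begin{definition}[Open sites and resolutions]
Let $J$ be an unlocated site. A piece of $J$ is \emph{pure} if the smallest period of $r_J$ is also a period of this piece. A string $x\in C$ \emph{touches} $J$ if $x_J$ is not pure. The site is \emph{open} if $c_J$ is not pure. Let $\Pi_J$ be the set of pure pieces $x_J$ with $x\in C$; it contains $r_J$. A \emph{resolution} is a string obtained from $c$ by replacing $c_J$ with a member of $\Pi_J$ at every open site $J$.
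\end{definition}

Purity does not depend on $K$. So the set of open sites can only shrink when $K$ grows.

\begin{lemma}\label{lem:sites}
Let $K$ be a frame.
\begin{enumerate}
\item[(a)] If $J$ is open and $\pi,\pi'\in\Pi_J$, then $\ed(\pi,\pi')=\bigl||\pi|-|\pi'|\bigr|$.
\item[(b)] If $x$ touches an open site, then $Q(x)$ has a position within distance $\lambda$ of the span of this site.
\item[(c)] Every resolution belongs to $\cN(r,K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider an unlocated site $J$ with $c_J\ne r_J$; every open site is of this kind. Let $a<b$ be the consecutive elements of $K$ that enclose its span $[i,i']$. Since $K$ is a frame, no position strictly between $a$ and $b$ is rigid. By Observation~\ref{obs:periodic}, the smallest period $p$ of $r[a+1,b)$ is at most $\lambda$. By Observation~\ref{obs:fw}, $p$ is also the smallest period of $r_J$.

All pieces of $J$ have the same first $\lambda$ symbols and the same last $\lambda$ symbols. So the pure ones are prefixes of $v^\infty$, where $v$ consists of the first $p$ symbols of $r_J$. This proves (a). Moreover, the $p$ rotations of $v$ are distinct, so the lengths of the pure pieces are congruent modulo $p$.

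For (b), suppose that $Q(x)$ misses $[i-\lambda,i'+\lambda]$. The factor $r[i-\lambda,i'+\lambda)$ lies inside $r[a+1,b)$, so it has period $p$. It occurs in $x$ with a shift of at most $D$. The ends of $x_J$ in $x$ are within distance $D$ of $i$ and $i'$, so this occurrence contains $x_J$. Thus $x_J$ is pure.

For (c), note that a resolution $z$ arises from $r$ by replacing each $r_J$ with a piece $z_J$ of some row. Let $d_J$ be the number of dirty columns in $J$, so that $\sum_J d_J\le D$. At a located site the replacement takes at most $d_J$ edits, all within distance $\lambda+5D^2$ of $K$.

If $J$ is unlocated and $z_J\ne r_J$, then $c_J\ne r_J$ and $z_J$ is pure. Take $a$, $b$ and $p$ as above, and consider all unlocated sites between $a$ and $b$ together. They are consecutive sites. Let $i_0$ be the position where the first of them starts. Let $e$ be the position where the next site after them starts, or $e=b$ if no further site starts before $b$. In the former case that site is located, so in both cases $b-e\le\lambda+5D^2$. Replacing pieces by pure pieces turns $r[i_0,e)$ into another prefix of the same infinite word of period $p$. The length changes by at most $\sum d_J$, summed over the sites considered. We can therefore make this change by at most $\sum d_J$ insertions or deletions at the right end of $r[i_0,e)$.

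Altogether we use at most $D$ edits, all within distance $\lambda+5D^2+D\le8D^2$ of $K$.
\end{proof}

\section{The fourth-root algorithm}\label{sec:alg}

Put
\[
E=D^{1/4}\sqrt{\log D},\qquad q=\bigl\lceil E/\log^2D\bigr\rceil,\qquad\varepsilon=\frac1{36q}.
\]
A \emph{state} consists of a set $A\subseteq C$ of \emph{known} strings with $r\in A$, and a frame $K$ that contains $Q^+(x)$ for all $x\in A$. By Lemma~\ref{lem:sites}(b), known strings touch no open site. Let $R=C\setminus A$, $m=|R|$ and $W=w(R)$.

For an open site $J$ and $\pi\in\Pi_J$, define
\[
\gamma_J(\pi)=\ed(\pi,c_J),\qquad\mu_J=\min_{\pi\in\Pi_J}\gamma_J(\pi),\qquad
\alpha_J(\pi)=\sum_{x\in A}w(x)\bigl(\ed(x_J,\pi)-\gamma_J(x_J)\bigr).
\]
We have $\gamma_J(\pi)\ge1$, because $c_J$ is not pure. Let $U$ be the number of open sites, and let $M$ be the sum of $\mu_J$ over them. Both are at most $D$, since $1\le\mu_J\le\ed(r_J,c_J)$.

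\begin{definition}[Steep sites]
An open site $J$ is \emph{$\beta$-steep} if $\mu_J>q$, or if some $\pi\in\Pi_J$ satisfies $\gamma_J(\pi)>q$ and $\alpha_J(\pi)\le-\beta W\gamma_J(\pi)$.
\end{definition}

\subsection{Resolving a single site}

We first estimate how the cost at one site changes if the known strings are joined by $V$ copies of a string $g\in C$ and the site is resolved in the best way. For an integer $V\ge0$, let
\[
\Phi_J(g,V)=\min_{\pi\in\Pi_J}\Bigl(\alpha_J(\pi)+V\bigl(\ed(g_J,\pi)-\ed(g_J,c_J)\bigr)\Bigr).
\]

\begin{lemma}\label{lem:onesite}
For every open site $J$ there are $T,\Delta\ge0$ such that the function $b_J(V)=T+|V-\Delta|$ has the following properties for all $g\in C$ and all integers $V\ge0$.
\begin{enumerate}
\item[(a)] If $g$ does not touch $J$, then $\Phi_J(g,V)\le-b_J(V)/2$.
\item[(b)] If $W>0$ and $J$ is not $\frac12$-steep, then $\Phi_J(g,V)\le5q\bigl(|V-W|+b_J(W)\bigr)$.
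\end{enumerate}
\end{lemma}
\begin{proof}
We drop the subscript $J$ from $\gamma$, $\mu$, $\alpha$ and $b$. Every $y\in\Pi_J$ satisfies $\gamma(y)\ge\bigl||y|-|c_J|\bigr|$. Call $y$ \emph{short} if $\gamma(y)=|c_J|-|y|$, \emph{long} if $\gamma(y)=|y|-|c_J|$, and \emph{loose} otherwise. Let $T_-$, $T_+$ and $T$ be the weights of the known strings whose pieces are short, long and loose, respectively. Put $\Delta=|T_+-T_-|$. The argument is symmetric in short and long, so assume $T_+\ge T_-$.

(a) Take $w(x)$ copies of $x_J$ for each $x\in A$, and $V$ copies of $g_J$. Sort them by length, pair the $i$-th shortest with the $i$-th longest, and let $\pi$ be a middle element. By Lemma~\ref{lem:sites}(a), a pair with $|y|\le|y'|$ satisfies
\[
\ed(y,\pi)+\ed(y',\pi)=|y'|-|y|\le\gamma(y)+\gamma(y'),
\]
with equality only if $y$ is short and $y'$ is long. Every other pair thus contributes at most $-1$ to the expression that defines $\Phi_J(g,V)$, and so does an unpaired middle element. The number of elements outside the short--long pairs is at least the number of loose elements plus the absolute difference between the numbers of long and short elements. Whatever the type of $g_J$, this is at least $T+|V-\Delta|$.

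(b) By the triangle inequality, one copy of any piece contributes at most $\gamma(\pi)$.

Suppose first that $\Delta-T\ge W/2$. Then $T_+>0$. Let $\pi$ be the shortest long piece of a known string. Each long piece of a known string contributes exactly $-\gamma(\pi)$ per copy, so $\alpha(\pi)\le-(\Delta-T)\gamma(\pi)\le-W\gamma(\pi)/2$. As $J$ is not $\frac12$-steep, $\gamma(\pi)\le q$. Hence
\[
\Phi_J(g,V)\le\gamma(\pi)(V-\Delta+T)\le q\,b(V)\le q\bigl(|V-W|+b(W)\bigr).
\]

Now suppose that $\Delta-T<W/2$. Then $b(W)\ge T+W-\Delta>W/2$. Choose $\pi$ with $\gamma(\pi)=\mu\le q$. A short piece $y$ satisfies $|c_J|-|y|\ge\mu\ge|c_J|-|\pi|$, so $|y|\le|\pi|$. Likewise, long pieces have length at least $|\pi|$. One short and one long copy therefore contribute $0$ together, and $\alpha(\pi)\le q(\Delta+T)$. Hence
\[
\Phi_J(g,V)\le q(V+\Delta+T)\le q\bigl(2V+b(V)\bigr)\le q\bigl(3|V-W|+5b(W)\bigr).\qedhere
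\]
\end{proof}

\subsection{Two exchange arguments}

For a string $z$, order the strings $x\in X$ by increasing $w(x)\ed(x,z)$, breaking ties in a fixed way. A string is \emph{visible} if it is among the first $3D$ in this order for some $z\in\cN(r,K)$. Visible strings can be guessed from a set whose size does not depend on $N$.

Suppose that $g\in R$ is not visible and $z$ is a resolution. By Lemma~\ref{lem:sites}(c), at least $3D$ strings $x$ satisfy $w(x)\ed(x,z)\le w(g)\ed(g,z)$. At most $2D$ of them lie in nontrivial clusters. So at least $D\ge m+1$ of them form trivial clusters. We call these the \emph{substitutes} for $g$ at $z$.

The first exchange shows that few sites are steep.

\begin{lemma}\label{lem:split}
Suppose that $m\ge1$, that no string of $R$ is visible, and that for each $g\in R$ the sum of $\mu_J$ over the open sites touched by $g$ is at most $M/4$. Then at most $4D/(qmW)$ open sites are $\frac14$-steep.
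\end{lemma}
\begin{proof}
For $g\in R$, let $z_g$ be the resolution that uses $g_J$ at the open sites not touched by $g$, and a piece attaining $\mu_J$ at the other open sites. By~\eqref{eq:replace},
\[
\ed(g,z_g)\le\ed(g,c)-3M/4+M/4=\ed(g,c)-M/2.
\]
So some $g\in R$ satisfies $w(g)\ed(g,z_g)\le(\cost(R,c)-WM/2)/m$. Form a new cluster with center $z_g$ from $m+1$ substitutes for this $g$ at $z_g$. It costs at most
\[
\cost(R,c)-WM/2+D/m.
\]
Make the strings of $R$ trivial clusters, and keep $A$ as a cluster of its own. The number of clusters does not change.

Let $s$ be the number of $\frac14$-steep sites with $\mu_J\le q$. Each of them has a piece $\pi$ with $\alpha_J(\pi)\le-Wq/4$. Substituting these pieces into $c$ gives a center for $A$ of cost at most $\cost(A,c)-sWq/4$. The original solution is optimal, so
\[
sWq/4+WM/2\le D/m.
\]
Every other $\frac14$-steep site contributes more than $q$ to $M$, and the bound follows.
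\end{proof}

The second exchange shows that open sites need not be found at all when they are touched sparsely.

\begin{lemma}\label{lem:substitute}
Suppose that $m=0$, or that all of the following hold: no string of $R$ is visible, each string of $R$ touches at most $\varepsilon U$ open sites, each open site is touched by at most $\varepsilon m$ strings, and no open site is $\frac12$-steep. Then there is an optimal solution in which $C$ is replaced by a cluster with a center in $\cN(r,K)$, and all other nontrivial clusters and their centers are unchanged.
\end{lemma}
\begin{proof}
If $m=0$, then Lemma~\ref{lem:onesite}(a) with $g=r$ and $V=0$ gives a resolution that is at least as good a center for $C$ as $c$. It lies in $\cN(r,K)$ by Lemma~\ref{lem:sites}(c).

Let $m\ge1$. For $g\in R$, put $V_g=m\,w(g)$, and let $z_g$ be the resolution that attains $\Phi_J(g,V_g)$ at every open site. Replace $R$ by $m$ substitutes for $g$ at $z_g$, use $z_g$ as the center, and make the strings of $R$ trivial clusters. The number of clusters does not change. By~\eqref{eq:replace}, the new cluster costs at most
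\[
\cost(A,c)+V_g\ed(g,c)+\sum_J\Phi_J(g,V_g),
\]
where $J$ ranges over the open sites. The average of the first two terms over $g\in R$ is $\cost(C,c)$. So it suffices to show that $\sum_{g,J}\Phi_J(g,V_g)\le0$.

Let $Z=\sum_{g,J}b_J(V_g)$. The numbers $V_g$ have average $W$ and each $b_J$ is convex, so
\[
m\sum_Jb_J(W)\le Z.
\]
Summing the inequality $|V_g-W|\le b_J(V_g)+b_J(W)$ over all $g$ and $J$ then gives
\[
U\sum_g|V_g-W|\le2Z.
\]
Let $Z'$ be the sum of $|V_g-W|+b_J(W)$ over the pairs $(g,J)$ such that $g$ touches $J$. The two bounds on touching yield $Z'\le2\varepsilon Z+\varepsilon Z=3\varepsilon Z$. Since $b_J(V_g)\le|V_g-W|+b_J(W)$, the remaining pairs contribute at least $Z-Z'$ to $Z$. Now Lemma~\ref{lem:onesite} gives
\[
\sum_{g,J}\Phi_J(g,V_g)\le-\frac{Z-Z'}2+5qZ'\le-\frac Z2+18q\varepsilon Z=0.\qedhere
\]
\end{proof}

\subsection{Building the list}

We now show that a few guesses lead to a state in which Lemma~\ref{lem:substitute} applies. Start with $A=\{r\}$ and $K=\{0,|r|\}$. To \emph{reveal} a string $x\in C$ is to add $x$ to $A$ and $Q^+(x)$ to $K$. Once $K$ is a frame, this locates all open sites touched by $x$. Revealing a visible string is a \emph{free} step. Revealing any other string, or adding a single position to $K$, is a \emph{paid} step.

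\begin{lemma}\label{lem:steps}
At most $D$ free steps and $\Oh(E)$ paid steps lead to a state that satisfies the assumptions of Lemma~\ref{lem:substitute}.
\end{lemma}
\begin{proof}
First we obtain a frame. Lemma~\ref{lem:half} gives at most $D$ intervals $I$, one for each column in which rows $r$ and $c$ differ. By averaging, for any nonempty subfamily of them there is $x\in C$ such that $Q(x)$ meets at least half of the subfamily. If $Q(x)$ meets $I$, then $Q^+(x)$ contains all rigid positions of $I$. So revealing $\Oh(\log D)$ strings makes $K$ a frame.

Then, as long as $m\ge1$, we apply the first applicable rule from the following list.
\begin{enumerate}
\item If a string of $R$ is visible, reveal it.
\item If $m\le E$, reveal all strings of $R$.
\item If a string of $R$ touches more than $\varepsilon U$ open sites, or touches open sites whose values $\mu_J$ sum to more than $M/4$, reveal it.
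\item If an open site is touched by more than $\varepsilon m$ strings, let $\mathcal J$ be the set of open sites touched by more than $\varepsilon m/2$ strings. Reveal strings until all sites of $\mathcal J$ are located, each time choosing a string that touches the most remaining ones.
\item If an open site is $\frac12$-steep, locate every $\frac14$-steep site by adding a position of its span to $K$.
\end{enumerate}
Every rule reveals a string or locates a site, so the process stops. At that point the assumptions of Lemma~\ref{lem:substitute} hold. Rule~1 makes at most $D$ steps, all free. We count the steps of the other rules.

Rule~2 makes at most $E$ steps. Each application of Rule~3 multiplies $U$ by at most $1-\varepsilon$ or $M$ by at most $3/4$. These integers are at most $D$ and never increase, so Rule~3 makes $\Oh(q\log D)$ steps.

In Rule~4, by averaging, each revealed string touches at least an $\varepsilon/2$ fraction of the remaining sites of $\mathcal J$. One application thus makes $\Oh(q\log D)$ steps. Afterwards the rule cannot apply again before $m$ has halved. In total it makes $\Oh(q\log^2D)$ steps.

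When Rule~5 is applied, Rules~1--3 are not applicable. So $W\ge m>E$, and by Lemma~\ref{lem:split} the application makes at most $4D/(qEW)$ steps. We claim that the rule cannot apply again while the weight $W'$ of the unknown strings is at least $5W/6$. Suppose that at such a later moment an open site $J$ is $\frac12$-steep. If $\mu_J>q$, then $J$ was $\frac14$-steep before. Otherwise let $\pi$ be a witness, and let $\alpha'_J$ be the later value of $\alpha_J$. Each unit of newly known weight lowers $\alpha_J(\pi)$ by at most $\gamma_J(\pi)$. Hence
\[
\alpha_J(\pi)\le\alpha'_J(\pi)+(W-W')\gamma_J(\pi)\le\bigl(W-\tfrac32W'\bigr)\gamma_J(\pi)\le-\tfrac14W\gamma_J(\pi).
\]
In both cases $J$ would have been located, which proves the claim. Summing a geometric series, we see that Rule~5 makes at most $24D/(qE^2)$ steps.

The number of paid steps is therefore $\Oh\bigl(E+q\log^2D+D/(qE^2)\bigr)$. This is $\Oh(E)$, because $q=\lceil E/\log^2D\rceil$ and $E^4=D\log^2D$.
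\end{proof}

We are ready to prove the main theorem.

\mainalg*
\begin{proof}
Let $h=\Oh(E)$ be the bound on paid steps from Lemma~\ref{lem:steps}. For every $r\in X$, the algorithm starts with $K=\{0,|r|\}$ and tries all sequences of at most $D$ free and at most $h$ paid steps. In a free step it adds $Q^+(x)$ to $K$ for a visible string $x$. In a paid step it adds $Q^+(x)$ for an arbitrary string $x\in X$, or adds one position. Only strings with $\ed(r,x)\le D$ are considered. The list $\cL$ consists of $X$ and all sets $\cN(r,K)$ obtained in this way. None of this requires knowing the solution.

Throughout, $|K|=D^{\Oh(1)}$. By~\eqref{eq:sizes}, a free step has $(|\Sigma|D)^{\Oh(D)}$ options, and a paid step has $\Oh(N)$ options. So $\cL$ is computed in time $(|\Sigma|D)^{\Oh(D^2)}N^{\Oh(E)}$. We run the algorithm of Lemma~\ref{lem:color} on $\cL$.

Clearly, this never accepts a no-instance. For a yes-instance, take an optimal solution with the fewest centers outside $\cL$. Suppose that a cluster $C$ has a center $c\notin\cL$. Then $c\notin X$, so the results of Sections~\ref{sec:structure} and~\ref{sec:alg} apply to $C$ and any $r\in C$. The algorithm tries the sequence of steps from Lemma~\ref{lem:steps}, so $\cN(r,K)\subseteq\cL$ for the resulting set $K$. Lemma~\ref{lem:substitute} now gives an optimal solution with fewer centers outside $\cL$, a contradiction. Hence all centers are in $\cL$, and the algorithm accepts.
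\end{proof}

\section{Lower bounds}\label{sec:hard}

We reduce from \textsc{2-CSP}. We may assume that every variable occurs in a constraint and that every constraint has an allowed assignment. To each variable that occurs in an even number of constraints, we add a unary constraint allowing all values. Now every variable occurs an odd number of times. Let $t$ be the new number of constraints; it is at most three times the old one. An \emph{item} is a constraint together with one of its allowed assignments. Let $n$ be the larger of the domain size and the number of items. We number both the domain values and the items by integers from $\{1,\dots,n\}$.

\subsection{Separators and blocks}

The first lemma lets us compute costs block by block.

\begin{lemma}\label{lem:sep}
Let $S=(0^\eta1)^{\Delta+1}0^\eta$ and $x_i=a_iSb_i$ for $i=1,\dots,s$. Suppose that the lengths of the strings $a_i$ differ pairwise by at most $\delta$, and that $\Delta+\delta\le\eta$. If $\med(x_1,\dots,x_s)\le\Delta$, then
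\[
\med(x_1,\dots,x_s)=\med(a_1,\dots,a_s)+\med(b_1,\dots,b_s).
\]
\end{lemma}
\begin{proof}
The inequality $\le$ follows by concatenating centers. For the converse, take a table for an optimal center. It has at most $\Delta$ dirty columns, so one of the $\Delta+1$ ones of $S$ in row $x_1$ lies in a clean column. Write $S=S'1S''$ accordingly. In row $x_i$, this column holds a $1$ within distance $\Delta+\delta\le\eta$ of the $1$ that follows $a_iS'$. The latter has $\eta$ zeros on both sides, so the two coincide. Cutting the table at this column gives
\[
\med(x_1,\dots,x_s)\ge\med(a_1S',\dots,a_sS')+\med(S''b_1,\dots,S''b_s).
\]
Removing the last symbol from each of two strings, or the first symbol from each, never increases their edit distance; an empty string is left empty. Applying this repeatedly to the strings and their centers removes $S'$ and $S''$.
\end{proof}

For an integer $p\ge2$, let $u=0^{p-1}1$, $g=4t+2$ and $L=(n+1)g$. Define
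\[
y=u^L,\qquad\bar y=u^{L+1},\qquad v_a=u^{ag}\,0\,u^{L-ag}\quad(1\le a\le n).
\]
The strings $v_a$ are distinct. Each is a supersequence of $y$ and a subsequence of $\bar y$, so
\[
\ed(y,\bar y)=p,\qquad\ed(y,v_a)=1,\qquad\ed(v_a,\bar y)=p-1.
\]
We balance copies of $y$ against copies of $\bar y$, so that the median is free to encode a value. Balancing two extremes in this way appears in the $L_1$ lower bound of~\cite{FominGS19}. Part (c) below is the additional property that we need: for a long period, a block penalizes several distinct values.

\begin{lemma}\label{lem:block}
Let $j\ge1$, and let $\theta$ be the value of $\med$ on a list that consists of $A$ copies of $\bar y$, $A+j-m\ge0$ copies of $y$, and strings $v_{a_1},\dots,v_{a_m}$.
\begin{enumerate}
\item[(a)] $\theta\ge Ap-\max(m-j,0)$.
\item[(b)] If $m=j$, then $\theta=Ap$ if and only if $a_1=\dots=a_m$.
\item[(c)] If $p=4t$, $A=2t$, $j=1$, $1\le m\le t$ and the values $a_i$ are distinct, then $\theta\ge Ap+m-1$.
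\end{enumerate}
\end{lemma}
\begin{proof}
(a) Pair copies of $\bar y$ with copies of $y$ as long as possible. If $m>j$, pair the remaining $m-j$ copies of $\bar y$ with strings $v_{a_i}$. Now apply the triangle inequality to each pair.

(b) The $A$ pairs cost at least $Ap$. So $\theta=Ap$ forces every $v_{a_i}$ to equal the center. Conversely, if all values equal $a$, then the center $v_a$ costs $A+A(p-1)$.

(c) Let $c$ be any center, and put $\alpha=\ed(c,y)$ and $\beta=\ed(c,\bar y)$. Then $\alpha+\beta\ge p$, and the cost of $c$ is
\begin{equation}\label{eq:block}
A(\alpha+\beta)-(m-1)\alpha+\sum_{i=1}^m\ed(c,v_{a_i}).
\end{equation}
Since $\ed(c,v_{a_i})\ge\alpha-1$, this is at least $A(\alpha+\beta)+\alpha-m$. If $\alpha+\beta>p$ or $\alpha\ge2t$, we get at least $Ap+2t-m\ge Ap+m-1$.

So assume that $\alpha+\beta=p$ and $\alpha\le2t-1$. As $p=|\bar y|-|y|$, the string $y$ is a subsequence of $c$, the string $c$ is a subsequence of $\bar y$, and $|c|=|y|+\alpha$. The composed embedding of $y$ into $\bar y$ omits exactly one symbol $1$. Hence all omitted symbols lie in the copy of $u$ that contains this $1$ and in the following copy, if there is one. It follows that $c=u^h\,x\,u^{L-1-h}$ for some $h$ and some string $x$ of length $p+\alpha$.

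We claim that $\ed(c,v_a)\ge\alpha+1$ unless $h-2t\le ag\le h+2t+1$. Outside this range, at least $2t+1$ copies of $u$ lie between the place of $x$ in $c$ and the place of the extra $0$ in $v_a$. They contain $S=(0^{p-1}1)^{2t}0^{p-1}$. On one side of $S$ the lengths of the corresponding parts of $c$ and $v_a$ differ by $\alpha$, and on the other side by $1$. For two strings, $\med$ is the edit distance. If $\ed(c,v_a)\le\alpha$, then Lemma~\ref{lem:sep} with $\Delta=\delta=2t-1$ and $\eta=p-1$ gives $\ed(c,v_a)\ge\alpha+1$, a contradiction. This proves the claim.

The exceptional range consists of $g$ consecutive integers, so the claim applies to at least $m-1$ of the values $a_i$. Thus~\eqref{eq:block} is at least $Ap-(m-1)\alpha+(m-1)(\alpha+1)=Ap+m-1$.
\end{proof}

\subsection{\Wone-hardness when parameterized by $D$}

\mainhard*
\begin{proof}
Let $p=4t$. The set $X$ has one string for each item and $T=3t+1$ \emph{ballast} strings, all of weight one. All strings consist of the same sequence of blocks.

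There is one \emph{main block} for each variable, and there are three main blocks for each constraint. The block of a variable \emph{involves} the constraints that contain this variable. The blocks of a constraint involve only that constraint. Let $j_B$ be the number of constraints involved in a main block $B$. It is odd, so $A_B=(4t+1-j_B)/2$ is an integer, and $0<A_B\le2t$. We fill the main blocks as follows.
\begin{itemize}
\item In block $B$, exactly $A_B$ ballast strings have $\bar y$, and the other ballast strings have $y$.
\item An item of a constraint $e$ has $y$ in every block that does not involve $e$. In the block of a variable of $e$ it has $v_a$, where $a$ is the value that the item assigns to this variable. In the three blocks of $e$ it has $v_a$, where $a$ is the number of the item.
\end{itemize}
There are at most $5t$ main blocks. Put
\[
D_0=p\sum_BA_B\le40t^3,\qquad P=D_0+T+1,\qquad D=tP+T+D_0=\Oh(t^4).
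\]
Each item also has a \emph{private block}, in which it has $1^P$ and all other strings have $0^P$. Each ballast string has a private block in which it has $1$ and all other strings have $0$. Between consecutive blocks we put the separator of Lemma~\ref{lem:sep} with $\Delta=D$ and $\eta=D+p$. Finally, $k=|X|-(T+t-1)$. The construction takes polynomial time.

Within one block, lengths differ by at most $p$. So we can apply Lemma~\ref{lem:sep} to split off one block at a time. It shows that a cluster has a center of cost at most $D$ if and only if the values of $\med$ on its blocks sum to at most $D$, and then this sum is its optimal cost. In a nontrivial cluster, the private blocks contribute $P$ for each item and $1$ for each ballast string.

Consider a cluster made of all ballast strings and $t$ items. If $m$ of its items belong to constraints involved in $B$, then in block $B$ it has $A_B$ copies of $\bar y$, $m$ strings of the form $v_a$, and $T-A_B+t-m=A_B+j_B-m$ copies of $y$. So Lemma~\ref{lem:block} applies with $A=A_B$ and $j=j_B$.

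Suppose that the \textsc{2-CSP} instance has a satisfying assignment. Form one cluster from all ballast strings and the $t$ items that agree with this assignment, and leave the other strings in trivial clusters. This gives $k$ clusters. By Lemma~\ref{lem:block}(b), the cost is $tP+T+D_0=D$.

Conversely, take a solution of cost at most $D$, and let $h$ be the number of its nontrivial clusters. By the choice of $k$, we have $h\ge1$, and these clusters contain at least $T+t-1+h$ strings. They contain at most $t$ items, because $D<(t+1)P$. Hence $h=1$, and the nontrivial cluster consists of all ballast strings and exactly $t$ items. Its main blocks cost at most $D_0$.

Let $m_e$ be the number of items of constraint $e$ in this cluster, and let $Y=\sum_e\max(m_e-1,0)$. Each constraint is involved in at most two variable blocks. By Lemma~\ref{lem:block}(a), the variable blocks together cost at least $\sum A_Bp-2Y$, summed over these blocks. By parts (a) and (c), each block $B$ of a constraint $e$ costs at least $A_Bp+\max(m_e-1,0)$. So the main blocks cost at least $D_0-2Y+3Y$, and $Y=0$. Since $\sum_em_e=t$, every $m_e$ equals $1$. Each main block now costs at least $A_Bp$, and therefore exactly $A_Bp$. By Lemma~\ref{lem:block}(b), the chosen items agree on every variable. They define a satisfying assignment.

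As $D=\Oh(t^4)$ and $N=(nt)^{\Oh(1)}$, both claims follow from Proposition~\ref{prop:csp}.
\end{proof}

\subsection{Hardness of \probSel}

In \probSel{} the sets themselves force one item per constraint. This makes long periods and long private blocks unnecessary.

\selhard*
\begin{proof}
Use the strings from the previous proof with $p=2$, without the constraint blocks, and with all private blocks of length one. Put $D=T+t+2\sum_BA_B=\Oh(t^2)$, and choose the separators for this value of $D$. The items of each constraint form one set, and each ballast string forms a set by itself.

For every selection, the private blocks cost $T+t$, and each variable block $B$ has $m=j_B$. By Lemmata~\ref{lem:sep} and~\ref{lem:block}(a,b), the selection has cost at most $D$ if and only if the selected items agree on every variable. The theorem follows from Proposition~\ref{prop:csp}.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

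Over a fixed alphabet with at least two symbols, $k$-median clustering under the edit distance is \Wone-hard in the cost $D$. Under ETH, the best exponent of the input size is $D^{1/4}$ up to polylogarithmic factors. The hardness is caused by long tandem repeats and disappears without them.

Our upper and lower bounds on the exponent differ by a factor of $\log^{3/2}D$. Of this, a factor of $\log D$ is inherited from Proposition~\ref{prop:csp}. Can the remaining factor be removed by an algorithm with exponent $\Oh(D^{1/4})$?

We did not optimize the dependence on $D$ outside the exponent of $N$. It would be interesting to reduce it to $2^{\Oh(D\log D)}$ for a fixed alphabet. Finally, Theorem~\ref{thm:alg} does not improve on exhaustive search when the alphabet is as large as the input. The optimal exponent in that case remains to be determined.

\end{document}
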